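\documentclass[twocolumn,showkeys,amsmath,amssymb]{revtex4}

\begin{document}

\title{Universality of the Evolutionarily Stable Trophic Pyramid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The self-similar hierarchy found by Cheon for a Lotka-Volterra chain with a
logistic base is shown to be universal. For general analytic decreasing growth
laws of the base, and with self-limitation allowed at every level,
population-maximizing aggression rates exist and give a globally stable fixed
point. Up to a single amplitude, every such solution agrees with Cheon's at the
$n$-th level with relative error $O(2^{-n})$, uniformly in the length of the
chain. This rate is optimal. The logistic solution is also extended exactly to
tree-shaped webs with several species per level.
\end{abstract}

\keywords{Food chain, Trophic pyramid, Renormalization, Backward induction}
\maketitle

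Lakes, grasslands and open seas rest on producers that grow in very different
ways, yet in all of them the flow of energy thins out rapidly from one consumer
level to the next \cite{LI42}. A theory of this pyramid ought to explain why it
depends so little on the nature of its base.

Cheon \cite{CH03} derived a pyramid by letting each predator adjust its
aggression so as to maximize its own equilibrium population, a principle
related to Slobodkin's prudent predation \cite{SL68}. He solved the nested
optimizations exactly for a chain with a logistic base and no self-limitation
of the consumers. These two assumptions make every level look like a logistic
prey to the level above, and the solution relies on that fact.

Later studies have treated two competitors under one predator \cite{CO04}, or
have numerically optimized the total population of a chain \cite{BK21}. The
closest results on nonlinear nested optimization known to us are Hinnosaar's,
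on sequential oligopolies and contests \cite{HI19,HI18}. There the solution for
linear demand reappears in limits with many players, because only a short and
nearly straight piece of the demand curve then matters. We share this
intuition. His method, however, uses a single aggregate variable and the
sufficiency of first-order conditions, neither of which is available for a
general food chain.

In this article we prove that Cheon's hierarchy emerges without either of his
two assumptions. The details of the model end up in one amplitude, and all
their other effects fade at least as fast as $2^{-n}$ with the trophic level
$n$. The precise statement is given with Eq.~(\ref{main}). The proof treats the
addition of a level as a renormalization map on functions, in the spirit of
Feigenbaum \cite{FE78}.

We consider the chain
\begin{align}
\label{model}
\dot x_1&=x_1\,[\,g(x_1)-\rho_2x_2\,],\\
\dot x_n&=x_n\,[-d_n-a_nx_n+f_n\rho_nx_{n-1}-\rho_{n+1}x_{n+1}]\nonumber
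\end{align}
for $2\le n\le N$, with $x_{N+1}=0$. The growth law $g$ is real analytic on
$(0,\infty)$ and satisfies $g'<0$, $g(K)=0$ for some $K>0$, and $xg(x)\to0$ as
$x\to0$. This includes the logistic law $b-ax$, the Gompertz law $b\ln(K/x)$,
and $b[1-(x/K)^\gamma]$ for every $\gamma>0$. No concavity is assumed. The
death rates $d_n$ and conversion factors $f_n$ are positive, and the
self-limitation coefficients $a_n$ are nonnegative. With $F_1=1$ and
$F_n=f_2\cdots f_n$, we require only that
\begin{equation}
\label{kappa}
\kappa_n\equiv a_nF_n/d_n^2\le\bar\kappa
\end{equation}
for some constant $\bar\kappa$. This holds, for instance, if $f_n\le1$ and both
$a_n$ and $1/d_n$ are bounded.

As in Ref.~\cite{CH03}, higher levels adapt to lower ones. In the language of
games, the aggression rates $\rho_2,\dots,\rho_N$ are chosen in this order,
each with knowledge of the earlier ones. A value of $\rho_n$ is allowed if the
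chain cut off above level $n$ has a positive fixed point. The payoff to level
$n$ is its population $X_n$ at the fixed point of the complete chain. By an
{\it evolutionarily stable hierarchy} we mean the outcome of a pure-strategy
subgame-perfect equilibrium. Each rate is thus a global optimum, given the
optimal response of all higher levels. This is Cheon's notion of stability. We
make no claim about invasion by individual mutants in the sense of
Ref.~\cite{MS82}.

Dynamical stability follows from a classical argument \cite{HA79}. For a
positive fixed point, the function
$H=\sum_n[x_n-X_n-X_n\ln(x_n/X_n)]/F_n$ has compact sublevel sets in the
positive orthant, and
\begin{align}
\label{lyap}
\dot H={}&(x_1-X_1)[g(x_1)-g(X_1)]\nonumber\\
&-\sum_{n\ge2}a_n(x_n-X_n)^2/F_n\le0 .
\end{align}
An orbit with $\dot H\equiv0$ has $x_1\equiv X_1$, and (\ref{model}) then gives
$x_2\equiv X_2$, $x_3\equiv X_3$, and so on. By LaSalle's principle the fixed
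point is globally asymptotically stable.

Two short chains with $a_n=0$ show where the difficulty lies. Write $s=X_1$
and $T=d_2/(f_2\rho_2)$. For $N=2$ we have $s=T$ and $d_2X_2/f_2=Tg(T)$, so the
predator selects a maximum of $xg(x)$, which need not be unique. For $N=3$,
\begin{equation}
\label{three}
d_2X_2/F_2=Tg(s),\qquad d_3X_3/F_3=(s-T)g(s),
\end{equation}
and the choice of $\rho_3$ amounts to a choice of $s\in(T,K)$. The optimum of
the top predator satisfies $s-T=-g/g'$. If its response $s(T)$ is
differentiable, then $ds/dT=(2-gg''/g'^2)^{-1}$. The optimality condition
$g+Tg'\,ds/dT=0$ of the middle level gives $(s-T)/T=ds/dT$, that is,
\begin{equation}
\label{ratio3}
\frac{d_3X_3}{f_3d_2X_2}=\frac{1}{2-gg''/g'^2}.
\end{equation}
The logistic value is $1/2$. For the Gompertz law, the middle payoff is
proportional to $y(1-y)e^{-y}$ with $y=\ln(K/s)$, and (\ref{ratio3}) equals
$(\sqrt5-1)/2$. So the solution does depend on $g$. Moreover, every further
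level brings one more derivative of $g$ into the optimality conditions, and we
must control this loss of derivatives for arbitrarily many levels.

We now take general $N$ and $a_n$. We first construct the renormalization map,
then solve the game near its fixed point, and finally show that every hierarchy
comes near that fixed point within a bounded number of levels. Define $T_n$ and
$U_n$ by $X_1=U_1$ and
\begin{align}
\label{change}
\rho_2&=\frac{d_2}{f_2T_2},\qquad
\rho_n=\frac{d_{n-1}d_n}{F_nT_{n-1}T_n}\quad(n\ge3),\nonumber\\
X_n&=F_nT_nU_n/d_n\quad(n\ge2).
\end{align}
Choosing $\rho_n$ is the same as choosing $T_n>0$. The fixed point equations
become $U_1=s$, $U_2=g(s)$ and
\begin{equation}
\label{rec}
U_{n+1}=U_{n-1}-T_n-\kappa_nT_n^2U_n ,
\end{equation}
closed by $U_{N+1}=0$. We regard the $U_n$ as functions of $s$. By induction,
\begin{equation}
\label{form}
U_n(s)={\rm const}+(-1)^{n-1}[\alpha_ns-\beta_ng(s)],
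\end{equation}
where $\alpha_n,\beta_n\ge0$ are not both zero. Hence they are alternately
increasing and decreasing.

Let $s_n$ be the zero of $U_{n+1}$, so that $s_1=K$. Let $I_1=(0,K]$, and for
$n\ge2$ let $I_n$ be the closed interval between $s_{n-1}$ and $s_n$. The move
$T_n$ is allowed exactly when $U_{n+1}$ vanishes in the interior of $I_{n-1}$,
which by (\ref{rec}) means $0<T_n<U_{n-1}(s_{n-1})$. The intervals are
therefore nested, $s_2\ge T_2$, and the complete chain has $X_1=s_N$.

For $n\ge2$ we parametrize $I_n$ by $s=s_{n-1}+t(s_n-s_{n-1})$ and define the
{\it state} $z_n=(u,v,E_n)$ by
\begin{align}
\label{state}
u(t)&=\frac{U_n(s)}{U_n(s_n)},\qquad
v(t)=\frac{U_{n+1}(s)}{U_{n+1}(s_{n-1})},\nonumber\\
E_n&=U_n(s_n)\,U_{n+1}(s_{n-1}).
\end{align}
On $[0,1]$, $u$ rises from $0$ to $1$ and $v$ falls from $1$ to $0$. Here $u$
is the population of level $n$ relative to its predator-free value, and $v$ is
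the relative rate of predation it can bear at that population.

The move of level $n+1$ can be described either by
$\theta=T_{n+1}/U_n(s_n)$ or by $r=|I_{n+1}|/|I_n|$. Both range over $(0,1)$.
With $\kappa=\kappa_{n+1}$ and $E=E_n$, they are related by
\begin{equation}
\label{theta}
u(1-r)=\theta+\kappa E\theta^2v(1-r),
\end{equation}
so that $\theta=2u/(1+\sqrt{1+4\kappa Euv}\,)$, evaluated at $1-r$. Put
$w=u-\theta-\kappa E\theta^2v$. By (\ref{rec}), the next state
$R_rz_n=(\tilde u,\tilde v,\tilde E)$ is
\begin{align}
\label{R}
\tilde u(t)&=\frac{v(1-rt)}{v(1-r)},\qquad
\tilde v(t)=\frac{w(1-rt)}{1-\theta},\nonumber\\
\tilde E&=(1-\theta)\,v(1-r)\,E .
\end{align}
Let $t_n$ be the value of $t$ at which $s_N$ sits in $I_n$. Then $t_N=1$ and
\begin{equation}
\label{pay}
t_n=1-r\,t_{n+1},\qquad
X_{n+1}=\frac{F_{n+1}E_n}{d_{n+1}}\;\theta\,v(t_n).
\end{equation}
The prefactor is fixed before level $n+1$ moves, so we may take
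$\theta v(t_n)$ as its payoff.

The straight lines $u=t$, $v=1-t$ are fixed by (\ref{R}) when $\bar\kappa=0$.
This is Cheon's case. Every level then chooses $r=1/2$, and $t_n=c_{N-n}$ with
\begin{equation}
\label{ck}
c_0=1,\qquad c_{k+1}=1-c_k/2 .
\end{equation}
Explicitly, $c_k=B_{k+1}/2^k\in[1/2,1]$, where $B_1=B_2=1$ and
$B_{k+2}=B_{k+1}+2B_k$.

To study the neighborhood of this solution we admit complex states. In these,
$E$ is complex, and $u,v$ are holomorphic in the disc $D=\{|t-1/2|<4\}$ with
$u(0)=v(1)=0$ and $u(1)=v(0)=1$. The distance from Cheon's case is measured by
\begin{equation}
\|z\|=\max\Big(\sup_D|u''|,\ \sup_D|v''|,\ \bar\kappa|E|\Big).
\end{equation}
Until the end of the induction below, all constants $C$, $C_1$ and those implied
by $O(\cdot)$ are absolute.

Let $\eta=\|z\|$ be small, and let $r$ lie in the disc
$\Omega=\{|r-1/2|<3/8\}$. Then $u=t+O(\eta)$ and $v=1-t+O(\eta)$ on $D$. Hence
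$1-\theta$ and $v(1-r)$ both equal $r+O(\eta)$, with $1/8<|r|<7/8$. The map
$t\mapsto1-rt$ sends $D$ into itself, because
$|1/2-rt|\le|1-r|/2+4|r|<63/16$. Since $\tilde u''=r^2v''/v(1-r)$ and
$\tilde v''=r^2w''/(1-\theta)$, we obtain
\begin{equation}
\label{contr}
\|R_rz\|\le(|r|+C\eta)\,\eta\le\eta .
\end{equation}

We claim that there are absolute constants $M\ge1$ and $\epsilon>0$, with
$M\epsilon\le1/10$, and functions $\phi_n$ on the states with
$\|z\|<\epsilon$, such that
\begin{equation}
\label{claim}
|\phi_n(z)-c_{N-n}|\le M\|z\|
\end{equation}
and the following two properties hold. First, $\phi_n$ is holomorphic along
every family of states that depends holomorphically on finitely many
parameters. Second, whenever the game reaches a state with
$\|z_n\|<\epsilon$, all equilibria of the remaining game have the same outcome,
and in it $t_n=\phi_n(z_n)$.

The proof is by downward induction from $\phi_N=1$. Put $c=c_{N-n-1}$ and
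$\mu=M\eta$, and keep $M\epsilon$ below a small absolute threshold. The
function $\psi(r)=\phi_{n+1}(R_rz)-c$ is holomorphic in $\Omega$, and
(\ref{contr}) and (\ref{claim}) give
\begin{equation}
\label{psi}
|\psi(r)|\le(|r|+C\eta)\,\mu\le\mu .
\end{equation}
The payoff in (\ref{pay}) extends to the holomorphic function
\begin{align}
\label{J}
J(r)&=\theta\,v\big(1-r[c+\psi(r)]\big)\nonumber\\
&=r(1-r)[c+\psi(r)]+O(\eta)
\end{align}
on $\Omega$. By Cauchy's estimates, on $|r-1/2|\le1/4$ the remainder in
(\ref{J}) has derivative $O(\eta)$, and $\psi',\psi''=O(\mu)$. Thus
$J'(r)=c(1-2r)+O(\mu)$ there. By Rouch\'e's theorem, $J'$ has exactly one zero
$r_*$ in $|r-1/2|<1/4$, and $r_*=1/2+O(\mu)$. This zero is simple, so it varies
holomorphically in families. So does
\begin{equation}
\phi_n(z)\equiv1-r_*[c+\psi(r_*)] .
\end{equation}

Expanding $J'(r_*)=0$ gives $c(r_*-1/2)=\psi'(1/2)/8+O(\eta+\mu^2)$. Therefore
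\begin{equation}
\phi_n(z)-c_{N-n}=-\frac{\psi(1/2)}{2}-\frac{\psi'(1/2)}{8}+O(\eta+\mu^2).
\end{equation}
From (\ref{psi}) we have $|\psi(1/2)|\le\mu/2+O(\mu^2)$, and Cauchy's estimate
on $\Omega$ gives $|\psi'(1/2)|\le8\mu/3$. Hence
\begin{equation}
\label{key}
|\phi_n(z)-c_{N-n}|\le\tfrac{7}{12}\,\mu+C_1(\eta+\mu^2),
\end{equation}
where we may take $C_1\ge1$. Choose $M=6C_1$, and then $\epsilon$ so small that
also $C_1M\epsilon\le1/6$. The right side is at most $11\mu/12$, which proves
(\ref{claim}). Because $7/12<1$, the loss of derivatives does not accumulate.

To complete the induction we check that $r_*$ is the global optimum for a state
reached in the game. For real $r\in\Omega$ the equilibrium payoff is $J(r)$, by
(\ref{contr}) and the induction hypothesis, and $J(1/2)=c/4+O(\mu)$. For
$1/4\le|r-1/2|<3/8$ we have $J(r)\le3c/16+O(\mu)$. For $|r-1/2|\ge3/8$, whatever
the higher levels do, $t_n\ge1-r$ and the payoff is at most
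$u(1-r)v(1-r)\le7/64+O(\eta)$. Both bounds lie below $J(1/2)$, since $c\ge1/2$.
The maximum is thus attained at a critical point in $(1/4,3/4)$, which can only
be $r_*$. The claim is proved.

Next we show that every hierarchy reaches the region $\|z\|<\epsilon$. The idea
is that each level could enter this region by a single timid move, which
guarantees it a payoff independent of $N$. From now on, constants may depend on
$g$ and $\bar\kappa$, but on nothing else.

Fix an interval $[T,K]$ with $T>0$, and let $L$ be the ratio of the maximum to
the minimum of $|g'|$ on it. By (\ref{form}), every state with
$I_n\subset[T,K]$ satisfies
\begin{equation}
\label{dist}
1/L\le u'\le L,\qquad 1/L\le -v'\le L
\end{equation}
on $[0,1]$. By (\ref{form}) again, $|u''|$ and $|v''|$ are at most
$|I_n|\,|g''(s)|/\min|g'|$. Since $g$ is holomorphic in a complex neighborhood
of $[T,K]$, there is a $\delta>0$ such that $|I_n|<\delta$ and $E_n<\delta$
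imply $\|z_n\|<\epsilon$. In that event $t_n\ge2/5$, by (\ref{claim}).

For the first move, both $|I_2|\le K-T_2$ and $E_2=g(s_2)(K-T_2)$ tend to zero
as $T_2\to K$. A fixed $T_2$ close to $K$ therefore gives
$s_N\le K-2|I_2|/5$, and so secures $T_2g(s_N)\ge p_0$ for a constant $p_0>0$.
On the other hand $T_2g(s_N)\le T_2g(T_2)$ for every move, and $xg(x)$ vanishes
at both ends of $(0,K)$. Every move outside some fixed interval
$[T_-,T_+]\subset(0,K)$ thus pays less than $p_0$. In equilibrium we have
$I_n\subset[T_-,K]$ for all $n\ge2$, and
\begin{equation}
\label{E2}
p_0(K-T_+)/K\le E_2\le\bar E\equiv Kg(T_-).
\end{equation}

For the later moves, take $L$ and $\delta$ for $[T_-,K]$, and fix
$r_0\in(0,1/2]$ with $r_0K<\delta$ and $Lr_0\bar E<\delta$. Since $E_n$
decreases with $n$, the move $r_0$ leads to $\|z_{n+1}\|<\epsilon$. By
(\ref{theta}) and (\ref{dist}), it gives
$\theta\ge1/[2L(1+\bar\kappa\bar E)]$ and $v(t_n)\ge2r_0/(5L)$. Call the product
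of these two bounds $p$. The equilibrium move must have $\theta v(t_n)\ge p$,
so both factors lie in $[p,1]$. Using $\theta\le u(1-r)\le L(1-r)$,
$v(t_n)\le v(1-r)\le Lr$ and $1-\theta\ge r/L$, we find
\begin{equation}
\label{shrink}
\frac pL\le r\le1-\frac pL,\qquad
\frac{p^2}{L^2}\le\frac{E_{n+1}}{E_n}\le1-p .
\end{equation}
Both $|I_n|$ and $E_n$ decrease geometrically. Hence there is a constant $n_0$
such that $\|z_n\|<\epsilon$ for $n_0\le n\le N$.

We must also show that equilibria exist. A finite-horizon game of perfect
information, with compact intervals as action sets and with continuous payoffs,
has a pure-strategy subgame-perfect equilibrium \cite{HA85,HL87}. To apply this
theorem, let each $r$ range over $[0,1]$, with payoff $\theta v(t_n)$. The
derivatives $\tilde u'(t)$ and $-\tilde v'(t)$ equal $v'(1-rt)$ and $w'(1-rt)$,
each divided by its mean over $t\in[0,1]$. As $v'$ and $w'$ do not vanish,
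$R_r$ extends continuously in the $C^1$ topology to $r\in[0,1]$, and the payoffs
are continuous. The added moves $r=0,1$ pay zero and are never used. Indeed, by
downward induction $t_{n+1}>0$, so every interior move has a positive payoff
and gives $t_n>0$. Thus the game following any $T_2$ has an equilibrium, and so
does the game with $T_2$ confined to $[T_-,T_+]$. Together they form an
equilibrium of the full game, since the other values of $T_2$ pay less than
$p_0$.

It remains to read off the populations. For $n\ge n_0$ the move is
$r_*=1/2+O(\|z_n\|)$, and (\ref{contr}) gives
$\|z_{n+1}\|\le(1/2+C\|z_n\|)\|z_n\|$. We may assume $C\epsilon\le1/4$. Then
$\|z_n\|$ decays geometrically, the product of the factors $1+2C\|z_n\|$ is
bounded, and consequently $\|z_n\|=O(2^{-n})$. Write $\simeq$ for equality up
to a factor $\exp O(2^{-n})$, and $\theta_{n+1}$ for the move of level $n+1$.
We obtain
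\begin{equation}
\label{asym}
\theta_{n+1}\simeq1-\theta_{n+1}\simeq\frac12,\qquad
v(t_n)\simeq\frac{c_{N-n-1}}2,
\end{equation}
and $E_{n+1}\simeq E_n/4$. These relations hold for $2\le n<n_0$ as well, by
the two-sided bounds leading to (\ref{shrink}).

With $A=4^{N-1}E_N$, multiplication of the ratios gives $E_n\simeq4^{1-n}A$. By
(\ref{E2}), $A$ is bounded above and below. Now (\ref{pay}) determines $X_n$
for $n\ge3$. The identity
$T_nT_{n+1}=\theta_n\theta_{n+1}E_n/(1-\theta_n)$, valid for $n\ge3$, determines
$\rho_{n+1}$ through (\ref{change}). For $X_2$ and $\rho_3$ we need only the
bounds $p_0\le T_2g(s_N)\le T_2g(s_2)\le K g(T_-)$ and the identity
$T_3=\theta_3g(s_2)$. We have thus proved our main result.

{\it For every $N\ge2$, the chain {\rm(\ref{model})} has an evolutionarily
stable hierarchy. Every such hierarchy is globally asymptotically stable in the
positive orthant and, for some amplitude $A\in[1/C,C]$, satisfies
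\begin{align}
\label{main}
X_n&=A\,\frac{B_{N-n+1}F_n}{2^{N+n-2}\,d_n}\;e^{O(2^{-n})}
&&(2\le n\le N),\nonumber\\
\rho_n&=\frac{2^{2n-3}\,d_{n-1}d_n}{A\,F_n}\;e^{O(2^{-n})}
&&(3\le n\le N).
\end{align}
The rates up to level $n_0$ determine all the others uniquely. The constants
$C$ and $n_0$, and those in the error terms, depend only on $g$ and
$\bar\kappa$.}

If $g$ is holomorphic for $|x-K/2|<4K$, we can set $s_0=0$ and start from the
state $z_1$. When $\|z_1\|<\epsilon$, the same argument shows that the
hierarchy is unique and that the errors in (\ref{main}) are
$O(2^{-n}\|z_1\|)$. The formulas are then accurate for short chains too.
Cheon's model has $\|z_1\|=0$, and we recover his solution with $A=b^2/a$.

The rate $2^{-n}$ cannot be improved. Let all $a_n=0$, let $g''\ne0$ on
$(0,K]$, as for the Gompertz law, and let $N\ge n_0+2$. The top two levels play
the game (\ref{three}), with $g$ replaced by the function $G$ that expresses
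$U_{N-1}$ through $U_{N-2}$. The response of the top level is differentiable,
since $\phi_{N-1}$ is holomorphic, so (\ref{ratio3}) applies to $G$. Up to
additive constants, $G$ is $g$ or its inverse. Hence $|G'|$ and $|G''|$ are
bounded above and below. At the fixed point $U_N=-G/G'$, so $G^2$ is comparable
to $GU_N=d_NX_N/F_N$, which is of order $4^{-N}$ by (\ref{main}). Therefore
\begin{equation}
\left|\frac{d_NX_N}{f_Nd_{N-1}X_{N-1}}-\frac12\right|\ge\frac{2^{-N}}{C},
\end{equation}
whereas the leading terms of (\ref{main}) give exactly $1/2$ for this ratio.

\begin{table}
\caption{\label{tab}
Universal ratios at a level $n$ lying $k=N-n$ steps below the top, up to
corrections $O(2^{-n})$. The rows give the population relative to its
predator-free value, the ratio $d_{n+1}X_{n+1}/(f_{n+1}d_nX_n)$, and the
fraction of the production $f_n\rho_nX_{n-1}X_n$ eaten by the next level.}
\begin{ruledtabular}
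\begin{tabular}{ccccccc}
$k$ & 1 & 2 & 3 & 4 & 5 & $\infty$\\
\hline
$B_{k+1}/2^k$ & 1/2 & 3/4 & 5/8 & 11/16 & 21/32 & 2/3\\
$B_k/(2B_{k+1})$ & 1/2 & 1/6 & 3/10 & 5/22 & 11/42 & 1/4\\
$B_k/B_{k+2}$ & 1/3 & 1/5 & 3/11 & 5/21 & 11/43 & 1/4\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{tab} collects ratios from which $A$ drops out. The first row is
$u(t_n)$, and the other two follow from (\ref{main}). Far from both ends of the
chain, a level keeps two thirds of its predator-free population and loses one
quarter of its production to its predator. The efficiency of transfer from one
level to the next is then $f_{n+1}/4$. The growth law of the base and the
strength of self-limitation have disappeared from all of these numbers.

Finally, we turn to several species per level, a question left open in
Ref.~\cite{CH03}. Let the web be a tree. Every species except the apex has
exactly one predator, while a consumer $j$ may attack any number of prey $i$,
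with rates $\rho_{ji}$ and conversion factors $f_{ji}$. Here we take logistic
laws $b_i(1-x_i/K_i)$ for the basal species and no self-limitation for the
consumers. The consumers move one at a time, each after all of its prey. A move
is allowed if the mover and all species below it have a positive fixed point,
so that no prey may be exterminated.

Suppose that each prey $i$ of $j$, under an extra death rate $h\in[0,b_i)$,
settles at $K_i(1-h/b_i)$ with all species below it positive. Put
$P_i=b_iK_i$ and $y_i=\rho_{ji}/b_i$. The per capita growth rate of $j$ is
$\sum_if_{ji}P_iy_i(1-y_iX_j)-d_j$. Thus $j$ inherits the same property, with
\begin{equation}
b_j=\sum_if_{ji}P_iy_i-d_j,\qquad
K_j=\frac{b_j}{\sum_if_{ji}P_iy_i^2},
\end{equation}
and its move is allowed exactly when $b_j>0$ and all $y_iK_j<1$. With
$W=\sum_if_{ji}P_i$, the Cauchy-Schwarz inequality gives
\begin{equation}
K_j\le\frac{Wb_j}{(b_j+d_j)^2}\le\frac{W}{4d_j},
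\end{equation}
with equality throughout exactly when all $y_i=2d_j/W$. This move has $b_j=d_j$
and $y_iK_j=1/2$, so it is allowed, and it leaves $X_i/K_i=1-X_j/(2K_j)$.

If all later movers act in this way, a species $j$ lying $k$ steps below the
apex obtains $c_kK_j$ whichever move it makes. It therefore maximizes $K_j$ as
well. Backward induction yields the unique hierarchy
\begin{equation}
P_j=\frac14\sum_if_{ji}P_i,\quad
X_j=\frac{c_kP_j}{d_j},\quad
\rho_{ji}=\frac{b_id_j}{2P_j}
\end{equation}
for the consumers, with $X_i=c_kK_i$ for a basal species $k$ steps below the
apex. It is globally stable by the argument used for (\ref{lyap}). The weights
$1/F_n$ are replaced by weights obeying $\omega_j=\omega_i/f_{ji}$ along the
links, and LaSalle's principle is applied from the basal species upward.

To conclude, the self-similar pyramid of the logistic chain attracts the
evolutionarily stable hierarchies of a large class of nonlinear food chains,
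and it persists exactly in logistic trees. We have not computed the constants
in (\ref{main}), and we do not know whether analyticity of $g$ can be relaxed
to smoothness. Saturating functional responses and predators that share their
prey also lie outside our proof. It would be interesting to learn whether they
lead to other universal pyramids.

\end{document}
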